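\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the almost sure\\[2pt]
central limit theorem on the Wiener space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
We give a short, self-contained proof of the almost sure central limit theorem of
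Bercu, Nourdin and Taqqu for functionals of a Gaussian field. It rests on
differentiating a characteristic function along the Ornstein--Uhlenbeck flow, which
bounds the distance to normality by the variance and the Hessian alone. As a result,
the hypothesis on first derivatives in the original theorem can be dropped, and second
moments suffice in place of fourth moments.

\medskip
\noindent{\bf Key words}: Almost sure limit theorem; Ornstein--Uhlenbeck semigroup;
second order Poincar\'e inequality; logarithmic averages.

\medskip
\noindent{\it  } }

\section{Introduction}

Let $\{G_n\}_{n\geq1}$ be real random variables on a common probability space, and let
$N\sim\NN(0,1)$. One says that $\{G_n\}$ satisfies an almost sure central limit theorem
(ASCLT) if there is an event of probability one on which
\begin{equation}\label{asclt}
\frac1{\log n}\sum_{k=1}^n\frac1k\,\varphi(G_k)\longrightarrow E[\varphi(N)]
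\quad\mbox{for every bounded continuous $\varphi:\R\to\R$.}
\end{equation}
The model case is that of normalized sums of independent copies of a square integrable
random variable. There, (\ref{asclt}) goes back to L\'evy \cite{Levy}, and its proof is
due to Brosamler \cite{Bro}, Schatte \cite{Sch}, and Lacey and Philipp \cite{LP}. Many
other functionals of independent variables are treated by Berkes and Cs\'aki \cite{BC}.

For functionals of a Gaussian field, the basic result is the main theorem of Bercu,
Nourdin and Taqqu \cite[Theorem 3.2]{BNT}, recalled as Corollary \ref{bnt} below. Its
proof imports three results. The first is the integration by parts formula of Nourdin
and Peccati \cite{NP}, which introduces $\langle DG,-DL^{-1}G\rangle$, where $L^{-1}$
is the pseudo-inverse of the Ornstein--Uhlenbeck generator. The second is the bound on
the variance of this quantity due to Nourdin, Peccati and Reinert \cite{NPR}, which
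extends the second order Poincar\'e inequality of Chatterjee \cite{Cha}. The third is a
criterion of Ibragimov and Lifshits \cite{IL}. A computation with contractions then
handles the differences $G_k-G_l$. We know of no other proof of the theorem. The same
scheme is used by Torrisi and Leonardi \cite{TL} on the Poisson space, and by Xia and
Zheng \cite{XZ} for stochastic partial differential equations. Maini, Rossi and Zheng
\cite{MRZ} avoid differentiability assumptions by means of chaos expansions, but their
result concerns integral functionals of stationary fields.

The purpose of this paper is to prove the theorem without quoting any of these three
results. The key is the inequality
\begin{equation}\label{key-intro}
\big|E[e^{iF}]-e^{-E[F^2]/2}\big|
\leq E[F^2]^{\frac12}\,E\big[\|D^2F\|_{\op}^2\big]^{\frac12}
\end{equation}
for centered $F$, which we obtain from one differentiation along the
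Ornstein--Uhlenbeck flow on $\R^d$. The operator $L^{-1}$, the estimates on its
derivatives, the divergence operator and the chaos expansion are not needed. Both
factors on the right of (\ref{key-intro}) are seminorms, so the triangle inequality
takes care of $G_k-G_l$. The gradient of $F$ does not appear, so the hypothesis
$\sup_nE\|DG_n\|^4<\infty$ of \cite{BNT} becomes unnecessary. The passage to almost
sure convergence is also proved here, by a telescoping sum.

We have not found (\ref{key-intro}) in the literature, but the ideas around it have
clear sources. Applying a Poincar\'e inequality to a quadratic expression in the
gradient is the idea of \cite{Cha,NPR}, and Trauthwein \cite{Tra} uses Poincar\'e
inequalities of exponent less than two to weaken moment assumptions on the Poisson
space. Nualart and Ortiz-Latorre \cite{NO} deduce normality on a fixed chaos from the
concentration of $\|DF\|^2$. Our interpolation is a semigroup counterpart of comparing
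a martingale with the Gaussian martingale having the same mean quadratic variation, as
in Eldan, Mikulincer and Zhai \cite{EMZ}. Finally, the reduction to the variables $G_k$
and $G_k-G_l$ in (\ref{expand}) is kept from \cite{BNT}.

The plan is the following. Section \ref{s:gauss} fixes the notation and establishes
(\ref{key-intro}). Section \ref{s:main} contains the statement and the proof of the
ASCLT. Section \ref{s:appl}, which is not needed for that proof, illustrates the weaker
hypotheses on stationary Gaussian sequences.

\section{Elements of Gaussian analysis}\label{s:gauss}

From Malliavin calculus we need only the definitions, for which see Nualart
\cite{Nua}. Let $X=\{X(h),\,h\in\HH\}$ be an isonormal Gaussian process over a real
separable Hilbert space $\HH$. A cylindrical random variable is a smooth, compactly
supported function of finitely many $X(h)$. After orthonormalization, it can be
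written
\[
G=f(Z),\qquad Z=(X(e_1),\ldots,X(e_d)),
\]
where $e_1,\ldots,e_d$ are orthonormal, so that $Z$ is a standard Gaussian vector, and
where $f$ lies in the space $C_b^\infty(\R^d)$ of smooth functions which are bounded
together with each of their derivatives. In the basis $(e_i)$, the Malliavin
derivatives $DG$ and $D^2G$ are the gradient $\nabla f(Z)$ and the Hessian
$\nabla^2f(Z)$. The space $\DD^{2,p}$ is the closure of the cylindrical variables for
the norm
\[
\|G\|_{2,p}=E\big[|G|^p+\|DG\|_\HH^p+\|D^2G\|_{\HH^{\otimes2}}^p\big]^{\frac1p}.
\]
We view $D^2G$ as a random symmetric Hilbert--Schmidt operator on $\HH$. The
contraction $D^2G\otimes_1D^2G$ is then simply its square. For $G\in\DD^{2,2}$, put
\[
\kappa(G)=E\big[\|D^2G\|_{\op}^2\big]^{\frac12}.
\]
This is a seminorm, and $\kappa(G)\leq\|G\|_{2,2}$.

Let $Y$ be an independent copy of $Z$. The Ornstein--Uhlenbeck semigroup acts on
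$C_b^\infty(\R^d)$ by
\[
P_sf(x)=E\big[f\big(e^{-s}x+\sqrt{1-e^{-2s}}\,Y\big)\big],\qquad s\geq0.
\]
We shall use two of its textbook properties. First,
$\nabla^2P_sf=e^{-2s}P_s\nabla^2f$. Since $e^{-s}Z+\sqrt{1-e^{-2s}}\,Y$ has the law of
$Z$, Jensen's inequality gives
\begin{equation}\label{decay}
\kappa\big(P_sf(Z)\big)\leq e^{-2s}\kappa\big(f(Z)\big).
\end{equation}
Second, $\partial_sP_sf=LP_sf$ with $L=\Delta-x\cdot\nabla$, and
$E[u(Z)Lw(Z)]=-E[\nabla u(Z)\cdot\nabla w(Z)]$ for $u,w\in C_b^\infty(\R^d)$. Hence,
for any smooth $\psi:\R\to\C$,
\begin{equation}\label{flow}
\frac{d}{ds}E\big[\psi(P_sf(Z))\big]
=-E\big[\psi''(P_sf(Z))\,|\nabla P_sf(Z)|^2\big].
\end{equation}

The next lemma is the $L^1$ Poincar\'e inequality. We include the classical proof of
Maurey and Pisier \cite{Pis}.

\begin{lemma}\label{poincare}
If $u\in C_b^\infty(\R^d)$, then
$E\big|u(Z)-E[u(Z)]\big|\leq\sqrt{\pi/2}\;E|\nabla u(Z)|$.
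\end{lemma}

\begin{proof}[\bf Proof]
For each $\theta$, the vector $Z_\theta=Z\sin\theta+Y\cos\theta$ and its derivative
$Z'_\theta$ in $\theta$ are independent standard Gaussian vectors. Therefore the
left-hand side is at most
\[
E|u(Z)-u(Y)|\leq\int_0^{\pi/2}E|\nabla u(Z_\theta)\cdot Z'_\theta|\,d\theta
=\frac\pi2\sqrt{\frac2\pi}\;E|\nabla u(Z)|.\qedhere
\]
\end{proof}

We can now prove the inequality announced in the introduction.

\begin{lemma}\label{key}
If $F\in\DD^{2,2}$ has mean $0$ and variance $\sigma^2$, then
\[
\big|E[e^{itF}]-e^{-t^2\sigma^2/2}\big|\leq t^2\sigma\,\kappa(F),\qquad t\in\R.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Replacing $F$ by $tF$, we may take $t=1$. Both sides are continuous in $F$ for the norm
$\|\cdot\|_{2,2}$, so we may also take $F=f(Z)$ with $f\in C_b^\infty(\R^d)$ and
$E[F]=0$. Set
\[
F_s=P_sf(Z),\qquad \Gamma_s=|\nabla P_sf(Z)|^2,\qquad v(s)=E[F_s^2].
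\]
Then $F_0=F$, and $F_s\to0$ boundedly as $s\to\infty$. Formula (\ref{flow}), with
$\psi(x)=x^2$ and with $\psi(x)=e^{ix}$, reads
\begin{equation}\label{two}
v'(s)=-2E[\Gamma_s],\qquad \frac{d}{ds}E[e^{iF_s}]=E[e^{iF_s}\Gamma_s].
\end{equation}
In particular, $v(s)\leq\sigma^2$ and $\int_0^\infty E[\Gamma_s]\,ds=\sigma^2/2$.

We compensate for the variance lost along the flow by a Gaussian factor, and consider
\[
\Phi(s)=e^{-(\sigma^2-v(s))/2}\,E[e^{iF_s}].
\]
This function goes from $\Phi(0)=E[e^{iF}]$ to $\Phi(\infty)=e^{-\sigma^2/2}$. By
(\ref{two}),
\[
\Phi'(s)=e^{-(\sigma^2-v(s))/2}\,E\big[e^{iF_s}(\Gamma_s-E[\Gamma_s])\big].
\]
The gradient of $|\nabla P_sf|^2$ is $2(\nabla^2P_sf)\nabla P_sf$. So Lemma
\ref{poincare}, the Cauchy--Schwarz inequality and (\ref{decay}) give
\[
|\Phi'(s)|\leq E\big|\Gamma_s-E[\Gamma_s]\big|
\leq\sqrt{2\pi}\,\kappa(F_s)\,E[\Gamma_s]^{\frac12}
\leq\sqrt{2\pi}\,\kappa(F)\,e^{-2s}E[\Gamma_s]^{\frac12}.
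\]
Integrating, and using the Cauchy--Schwarz inequality in $s$, we get
\[
|\Phi(0)-\Phi(\infty)|
\leq\sqrt{2\pi}\,\kappa(F)\Big(\frac14\cdot\frac{\sigma^2}2\Big)^{\frac12}
=\frac{\sqrt\pi}2\,\sigma\,\kappa(F)\leq\sigma\,\kappa(F).\qedhere
\]
\end{proof}

\section{The criterion for ASCLT on the Wiener space}\label{s:main}

We begin with the criterion of Ibragimov and Lifshits \cite{IL}, in the form that we
need. It is a logarithmic analogue of a theorem of Davenport, Erd\H{o}s and LeVeque
\cite{DEL}. The use of cubes in the proof is adapted from a known argument for
Barbalat's lemma, see \cite{Tao}. Throughout, $\ell_n=\sum_{k=1}^n1/k$, so that
$\ell_n\geq\log n$ and $\ell_n\sim\log n$.

\begin{lemma}\label{il}
Given real random variables $\{G_n\}$, set
\[
\Delta_n(t)=\frac1{\ell_n}\sum_{k=1}^n\frac1k\big(e^{itG_k}-e^{-t^2/2}\big).
\]
If $\sum_nE|\Delta_n(t)|^2/(n\ell_n)<\infty$ for each $t\in\R$, then $\{G_n\}$
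satisfies an ASCLT.
\end{lemma}

\begin{proof}[\bf Proof]
Fix $t$ and write $x_n=|\Delta_n(t)|$. Almost surely $\sum_nx_n^2/(n\ell_n)<\infty$,
and then $\liminf x_n=0$ because $\sum_n1/(n\ell_n)=\infty$. From the definition,
$x_n\leq x_{n-1}+2/(n\ell_n)$. By convexity of the cube on $[0,\infty)$,
\[
x_n^3-x_{n-1}^3\leq3x_n^2(x_n-x_{n-1})\leq\frac{6x_n^2}{n\ell_n},
\qquad\mbox{whence}\qquad
\sup_{n\geq m}x_n^3\leq x_m^3+\sum_{n>m}\frac{6x_n^2}{n\ell_n}.
\]
The lower limit of the last expression as $m\to\infty$ is $0$. Thus
$\Delta_n(t)\to0$ almost surely.

By Fubini's theorem, there is an event of probability one on which $\Delta_n(t)\to0$
for almost every $t$. A smooth, compactly supported $\varphi$ can be written
$\varphi(x)=\int e^{itx}a(t)\,dt$ with $a\in L^1(\R)$. Since $|\Delta_n|\leq2$, on that
event we have
\[
\frac1{\ell_n}\sum_{k=1}^n\frac1k\,\varphi(G_k)-E[\varphi(N)]
=\int_\R\Delta_n(t)\,a(t)\,dt\longrightarrow0
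\]
for all such $\varphi$. These test functions determine weak convergence of probability
measures to a probability measure, and (\ref{asclt}) follows.
\end{proof}

Here is our main statement.

\begin{thm}\label{main}
Let $\{G_n\}$ be centered elements of $\DD^{2,2}$ with unit variance.
\begin{enumerate}
\item[\rm(i)] If $\kappa(G_n)\to0$, then $G_n$ converges in law to $N$.
\item[\rm(ii)] The sequence $\{G_n\}$ satisfies an ASCLT as soon as
\begin{align*}
(B_1)&\qquad\sum_{n\geq2}\frac1{n\log^2n}\sum_{k=1}^n\frac{\kappa(G_k)}k<\infty,\\
(A_2)&\qquad\sum_{n\geq2}\frac1{n\log^3n}\sum_{k,l=1}^n\frac{|E[G_kG_l]|}{kl}<\infty.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $t\in\R$, and write
\[
g=e^{-t^2/2},\qquad\xi_k=e^{itG_k}-g,\qquad\kappa_k=\kappa(G_k),\qquad
c_{kl}=E[G_kG_l].
\]
Lemma \ref{key} gives $|E[\xi_k]|\leq t^2\kappa_k$, which proves (i) by L\'evy's
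continuity theorem.

The variable $G_k-G_l$ has variance $2(1-c_{kl})\in[0,4]$, and
$\kappa(G_k-G_l)\leq\kappa_k+\kappa_l$. Using Lemma \ref{key} again, and then the fact
that $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, we get
\[
\big|E[e^{it(G_k-G_l)}]-g^2\big|
\leq2t^2(\kappa_k+\kappa_l)+\big|e^{-t^2(1-c_{kl})}-e^{-t^2}\big|
\leq t^2\big(2\kappa_k+2\kappa_l+|c_{kl}|\big).
\]
In view of the identity
\begin{equation}\label{expand}
\xi_k\overline{\xi_l}=\big(e^{it(G_k-G_l)}-g^2\big)-g\,\xi_k-g\,\overline{\xi_l},
\end{equation}
it follows that $|E[\xi_k\overline{\xi_l}]|\leq t^2(3\kappa_k+3\kappa_l+|c_{kl}|)$.
Summing with weights $1/(kl)$,
\[
\frac{E|\Delta_n(t)|^2}{n\ell_n}
\leq\frac{6t^2}{n\ell_n^2}\sum_{k=1}^n\frac{\kappa_k}k
+\frac{t^2}{n\ell_n^3}\sum_{k,l=1}^n\frac{|c_{kl}|}{kl}.
\]
The two terms on the right are summable in $n$, by $(B_1)$ and $(A_2)$ respectively.
Lemma \ref{il} now gives (ii).
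\end{proof}

The theorem of Bercu, Nourdin and Taqqu is a special case.

\begin{cor}[{\cite[Theorem 3.2]{BNT}}]\label{bnt}
Let $\{G_n\}$ be centered elements of $\DD^{2,4}$ with unit variance, and put
$\delta_n=E\big[\|D^2G_n\otimes_1D^2G_n\|_{\HH^{\otimes2}}^2\big]^{\frac14}$.
Suppose that $\delta_n\to0$ and that
\[
(A_0)\qquad\sup_{n\geq1}E\big[\|DG_n\|_\HH^4\big]<\infty.
\]
Then $G_n$ converges in law to $N$. If in addition $(A_2)$ holds and
\[
(A_1)\qquad\sum_{n\geq2}\frac1{n\log^2n}\sum_{k=1}^n\frac{\delta_k}k<\infty,
\]
then $\{G_n\}$ satisfies an ASCLT.
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{bnt}]
We have $\DD^{2,4}\subset\DD^{2,2}$. A symmetric Hilbert--Schmidt operator $A$
satisfies $\|A\|_{\op}^2=\|A^2\|_{\op}\leq\|A\otimes_1A\|_{\HH^{\otimes2}}$. Hence
$\kappa(G_n)\leq\delta_n$ by Jensen's inequality, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Condition $(A_0)$ was not used, and it is not implied by the other hypotheses. Indeed,
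take independent $\NN(0,1)$ variables $Z_{n,j}$ and set
\[
G_n=a_n\,n^{-9/2}\sum_{j=1}^{n^9}\sin(nZ_{n,j}),\qquad a_n^2=\frac2{1-e^{-2n^2}}.
\]
The $G_n$ are independent, centered and of unit variance, so $(A_2)$ holds. The Hessian
of $G_n$ is diagonal, with $n^9$ entries bounded by $a_nn^{-5/2}$. Thus
$\delta_n\leq a_nn^{-1/4}$, and $(A_1)$ holds too. However,
$E[\|DG_n\|_\HH^2]=a_n^2n^2(1+e^{-2n^2})/2\geq n^2$.
\end{rem}

\section{Application to stationary Gaussian sequences}\label{s:appl}

Working with $\kappa$ also shortens the verification of the hypotheses. The following
result is \cite[Theorem 3.4]{BNT} when $p=4$.

\begin{thm}\label{appl}
Let $\{X_k\}_{k\in\Z}$ be a stationary Gaussian sequence of $\NN(0,1)$ variables whose
covariance $\rho(r)=E[X_0X_r]$ satisfies $R=\sum_{r\in\Z}|\rho(r)|<\infty$. Let
$f\in C^2(\R)$ be even and non-constant, with $E|f''(N)|^p<\infty$ for some $p>2$. Put
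\[
V_n=\sum_{k=1}^n\big(f(X_k)-E[f(N)]\big),\qquad G_n=\frac{V_n}{E[V_n^2]^{1/2}}.
\]
Then $G_n$ converges in law to $N$, and $\{G_n\}$ satisfies an ASCLT.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{appl}]
Realize $X_k$ as $X(\varepsilon_k)$, where
$\langle\varepsilon_k,\varepsilon_l\rangle_\HH=\rho(k-l)$. By the one-dimensional
Gaussian Poincar\'e inequality, $f'(N)$ and $f(N)$ are square integrable along with
$f''(N)$. Hence $f(X_k)\in\DD^{2,2}$, with second derivative
$f''(X_k)\,\varepsilon_k\otimes\varepsilon_k$.

Let $b={\rm Var}[f(N)]>0$. As $f$ is even, its Hermite expansion gives
${\rm Cov}[f(X_i),f(X_j)]=\sum_{q\geq1}b_q\,\rho(i-j)^{2q}$, with $b_q\geq0$ and
$\sum_qb_q=b$. This covariance therefore lies between $0$ and $b|\rho(i-j)|$.
Consequently $E[V_n^2]\geq bn$, and $|E[G_kG_l]|\leq R\sqrt{k/l}$ for $k\leq l$. Thus
\[
\sum_{k,l=1}^n\frac{|E[G_kG_l]|}{kl}
\leq2R\sum_{l=1}^nl^{-3/2}\sum_{k=1}^lk^{-1/2}\leq4R\,\ell_n,
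\]
which gives $(A_2)$.

The positive operator $\sum_{k\leq n}\varepsilon_k\otimes\varepsilon_k$ has the same
non-zero eigenvalues as the Gram matrix $(\rho(k-l))_{k,l\leq n}$, so its norm is at
most $R$. Hence
\[
\|D^2G_n\|_{\op}\leq\frac R{\sqrt{bn}}\max_{k\leq n}|f''(X_k)|
\leq\frac R{\sqrt{bn}}\Big(\sum_{k=1}^n|f''(X_k)|^p\Big)^{\frac1p}.
\]
By Jensen's inequality, $\kappa(G_n)=O(n^{1/p-1/2})$. So $\kappa(G_n)\to0$, condition
$(B_1)$ holds, and Theorem \ref{main} applies.
\end{proof}

\end{document}
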